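\documentclass[a4paper, leqno, 11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{CorollaryA}{Corollary A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\dir}[1]{\langle #1\rangle}

\title[A short proof of the projective convergence of columns]{A short proof of the projective convergence of columns for products of nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Infinite products of nonnegative matrices, projective convergence, coupling}
\subjclass{15B48, 60J10}

\begin{document}

\begin{abstract}
Consider the right products $P_n=A_1\cdots A_n$ of a sequence of nonnegative $d\times d$ matrices. A theorem of Olivier and Thomas asserts that, under a condition ${\bf (C)}$ which allows many zero entries, the nonzero columns of $P_n$ fall into a fixed number of classes. Each class has a limit direction and is negligible with respect to the preceding ones, and this determines the asymptotic direction of $P_nX$ for a probability vector $X$. We give a short, self-contained proof of the entire statement. The classes are read from the zero pattern of $A_{a+1}\cdots A_n$, where the starting rank $a$ maximizes the number of persistent column supports. The convergence of each class then follows from one averaging inequality. Neither Hilbert's projective metric nor Birkhoff's contraction theorem is needed.
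\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Generalities}
Let $A_1,A_2,\dots$ be $d\times d$ matrices with nonnegative entries, and put
$$
P_{m,n}:=A_{m+1}\cdots A_n\quad\text{and}\quad P_n:=P_{0,n},
$$
an empty product being the identity. The convergence of $P_n$ itself is the subject of Daubechies and Lagarias \cite{DL92}, and random products are treated by Bougerol and Lacroix \cite{BL85}. Our concern is with the directions of the columns of $P_n$, for one given sequence. If the entries of the $A_n$ are bounded away from $0$ and $+\infty$, Birkhoff's contraction theorem shows that all the columns have the same limit direction (see \cite{Sen81}). When zero entries are allowed, several orders of growth and several limit directions may coexist, or there may be no limit at all.

Olivier and Thomas \cite{OT} found a condition ${\bf (C)}$ under which every column can be described (Theorem~A below), and used it to prove the weak Gibbs property of a Bernoulli convolution. Their proof extends Hilbert's metric and Birkhoff's coefficient to matrices with zeros. After thinning out the sequence of ranks in ${\bf (C)}$, they establish a contraction estimate by induction, and deduce that the normalized columns have finitely many limit points. Three families of monotone index maps then serve to show that the ordered list of these limit points stabilizes. Later, Thomas \cite{Tho18,Tho22} gave short extreme point arguments for the convergence of $P_nX/\Vert P_nX\Vert$, under other hypotheses. These concern the vectors $X$ with $\inf_n\Vert P_nX\Vert/\Vert P_n\Vert>0$, hence only the dominant direction. We know of no proof of the complete Theorem~A other than the one in \cite{OT}.

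The proof below fixes the classes of columns before any limit direction is considered. For a fixed $m$, the family of the supports of the columns of $P_{m,n}$ decreases with $n$, so it is eventually constant. We choose the $m$ for which the final family is the largest. No later starting rank can then split a class. It follows that all the late columns of a class are averages of the same earlier columns, and that they all give a definite weight to one of them. This forces their directions to converge.

Several ingredients come from earlier work. The remarks on supports and the product estimates of Section~\ref{background} are essentially those of \cite[\S 2.2]{OT}; we prove them again, the two estimates being drawn from a single inequality. Lemma~\ref{weights} is a counterpart, for the norm, of an estimate in \cite[\S 3.1]{OT}. The conversion of nonnegative products into stochastic averages is a standard device: see Cohn and Nerman \cite{CN90}. The contraction produced by a common weight goes back to Markov (see \cite{Sen81}), and we write it with Doeblin's independent coupling \cite{Doe38}. The new point is the choice of the classes, which allows this classical argument to be applied to each of them directly.

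Section~\ref{background} contains the background and Section~\ref{proof} the proof, which relies on no outside result. Two examples in Section~\ref{examples} illustrate the construction.

\subsection{Statement of Theorem~A}
We mostly keep the notations of \cite{OT}. The canonical column vectors are $U_1,\dots,U_d$, the norm $\Vert\cdot\Vert$ is the sum of the moduli of the entries, and $\cS_d$ is the set of probability vectors. Inequalities between vectors are entrywise. For a nonnegative vector $X$ we write $\cI(X):=\{i\;;\;X(i)\ne0\}$ for its {\it support} and, if $X\ne0$,
$$
\dir{X}:={X\over\Vert X\Vert}\quad\text{and}\quad\Lambda_X:=\max_{i\in\cI(X)}{\Vert X\Vert\over X(i)}\ge1.
$$
Three sets of nonnegative matrices $M$ are involved:
\begin{align*}
M\in\cH_1&\iff\text{the sets $\cI(MU_j)$ are totally ordered by inclusion};\\
M\in\cH_2(\Lambda)&\iff\Vert MU_j\Vert\le\Lambda M(i,j)\ \text{ whenever }M(i,j)\ne0;\\
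M\in\cH_3(\lambda)&\iff\Vert MU_{j'}\Vert\le\lambda M(i,j)\ \text{ whenever }M(i,j)\ne0=M(i,j').
\end{align*}

\begin{definition}
The sequence $(A_1,A_2,\dots)$ satisfies condition ${\bf (C)}$ if there are reals $0\le\lambda<1\le\Lambda$ and integers $0=s_1<s_2<\cdots$ such that, for every $k\ge1$,
$$
s_{k+1}\le n<s_{k+2}\ \Longrightarrow\ P_{s_k,n}\in\cH_1\cap\cH_2(\Lambda)\cap\cH_3(\lambda).
$$
For $n\ge s_2$, we denote by $\kk(n)$ the integer $k$ with $s_{k+1}\le n<s_{k+2}$.
\end{definition}

\begin{TheoremA}[Olivier and Thomas]
Assume that $(A_1,A_2,\dots)$ satisfies ${\bf (C)}$ and that no $P_n$ is zero. There exist $1\le H\le d$ and $V_1,\dots,V_H\in\cS_d$ with
$$
\cI(V_1)\supset\cdots\supset\cI(V_H)\quad\text{and}\quad V_{h-1}\ne V_h\quad(1<h\le H),
$$
and there exist a rank $n_0$ and, for $n\ge n_0$, disjoint nonempty sets $J_1(n),\dots,J_H(n)$ with
\begin{equation}\label{partition}
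\Big\{(i,j)\;;\;P_n(i,j)\ne0\Big\}=\bigsqcup\nolimits_{h=1}^H\cI(V_h)\times J_h(n),
\end{equation}
which have the following properties.

(i) : If $j_n\in J_h(n)$ for $n\ge n_0$, then $\dir{P_nU_{j_n}}\to V_h$.

(ii) : If $1<h\le H$ and $(j_n,j_n')\in J_{h-1}(n)\times J_h(n)$ for $n\ge n_0$, then $\Vert P_nU_{j_n'}\Vert/\Vert P_nU_{j_n}\Vert\to0$.

(iii) : There is a sequence $\varepsilon_n\to0$ such that, for all $n\ge n_0$ and all $X\in\cS_d$ with $P_nX\ne0$,
$$
\big\Vert\dir{P_nX}-V_{\bh_X(n)}\big\Vert\le\Lambda_X\,\varepsilon_n,
\quad\text{where}\quad\bh_X(n):=\min\big\{h\;;\;\cI(X)\cap J_h(n)\ne\emptyset\big\}.
$$
\end{TheoremA}

The hypothesis $P_n\ne0$ is implicit in \cite{OT}, since (\ref{partition}) cannot hold without it. In \cite{OT}, the inequality in (iii) is written for all $n\ge1$. For $n<n_0$ it holds with $\varepsilon_n=2$, whatever index is taken for $\bh_X(n)$.

A positive vector $X$ has $\bh_X(n)=1$, so that (iii) contains the following statement.

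\begin{CorollaryA}
Under the same hypotheses, $\dir{P_nX}\to V_1$ for every $X$ with positive entries.
\end{CorollaryA}

\section{\bf Notations and background}\label{background}

\subsection{Supports}
For a nonnegative matrix $M$ and $F\subset\{1,\dots,d\}$, let $M[F]:=\bigcup_{j\in F}\cI(MU_j)$. Since no cancellation occurs, every nonnegative vector $X$ satisfies
\begin{equation}\label{nocancel}
\cI(MX)=M[\cI(X)]\quad\text{and}\quad\Vert MX\Vert=\sum\nolimits_jX(j)\Vert MU_j\Vert.
\end{equation}
A finite union of nested sets is one of these sets, whence
\begin{equation}\label{chain}
M\in\cH_1\text{ and }F\ne\emptyset\ \Longrightarrow\ M[F]=\cI(MU_j)\text{ for some }j\in F.
\end{equation}

\subsection{Products of matrices in $\cH_2(\Lambda)\cap\cH_3(\lambda)$}
Given $0\le\lambda<1\le\Lambda$, we put $L:=\Lambda/(1-\lambda)$, so that $\Lambda+\lambda L=L$.

\begin{lemma}\label{product}
Let $M$ be a product of $r\ge1$ matrices of $\cH_2(\Lambda)\cap\cH_3(\lambda)$. Then

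(i) : $M\in\cH_2(L)\cap\cH_3(\lambda^r)$;

(ii) : $M\in\cH_1$, and $\cI(MU_{j'})\subsetneq\cI(MU_j)$ implies $MU_{j'}\le L\lambda^r\,MU_j$.
\end{lemma}

\begin{proof}[{\bf Proof}]
(i) : The case $r=1$ is clear. For $r\ge2$, write $M=BB'$ with $B\in\cH_2(\Lambda)\cap\cH_3(\lambda)$ and, by induction, $B'\in\cH_2(L)\cap\cH_3(\lambda^{r-1})$. Suppose $M(i,j)\ne0$ and choose $t$ with $0<B(i,t)B'(t,j)\le M(i,j)$. For every $u$, whether $B(i,u)$ vanishes or not, we have $\Vert BU_u\Vert\le\Lambda B(i,u)+\lambda B(i,t)$. Multiplying by $B'(u,j')$ and summing over $u$, we obtain for every $j'$
$$
\Vert MU_{j'}\Vert\le\Lambda M(i,j')+\lambda B(i,t)\Vert B'U_{j'}\Vert.
$$
If $j'=j$, then $\Vert B'U_{j}\Vert\le LB'(t,j)$, and the right side is at most $(\Lambda+\lambda L)M(i,j)=LM(i,j)$. If $M(i,j')=0$, then $B'(t,j')=0$, so $\Vert B'U_{j'}\Vert\le\lambda^{r-1}B'(t,j)$, and the right side is at most $\lambda^rM(i,j)$.

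(ii) : If $\cI(MU_j)\not\subset\cI(MU_{j'})$, part (i) gives $\Vert MU_{j'}\Vert\le\lambda^r\Vert MU_j\Vert<\Vert MU_j\Vert$. This cannot also hold with $j$ and $j'$ exchanged, so $M\in\cH_1$. If $\cI(MU_{j'})\subsetneq\cI(MU_j)$, every $i\in\cI(MU_{j'})$ satisfies $M(i,j')\le\lambda^r\Vert MU_j\Vert\le L\lambda^rM(i,j)$.
\end{proof}

\section{\bf Proof of Theorem~A}\label{proof}

\subsection{Preparatory lemmas}
We work under the hypotheses of Theorem~A. Let $S:=\{s_1,s_2,\dots\}$, and denote by $m^+$ the successor in $S$ of $m\in S$. If $m=s_p$, $n\ge m^+$ and $k=\kk(n)$, then
$$
P_{m,n}=P_{s_p,s_{p+1}}\cdots P_{s_{k-1},s_k}P_{s_k,n}.
$$
By ${\bf (C)}$, Lemma~\ref{product} applies to this product, with $r=\kk(n)-p+1$. In particular
\begin{equation}\label{long}
m\in S\text{ and }n\ge m^+\ \Longrightarrow\ P_{m,n}\in\cH_1\cap\cH_2(L).
\end{equation}
For such $m$ and $n$, consider the family of sets
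$$
\Sigma_m(n):=\big\{\cI(P_{m,n}U_j)\;;\;P_nU_j\ne0\big\}.
$$
It is totally ordered by inclusion and has between $1$ and $d$ members. Since $P_n=P_mP_{m,n}$, its members are exactly those supports $F$ of columns of $P_{m,n}$ for which $P_m[F]\ne\emptyset$.

\begin{lemma}\label{stable}
For each $m\in S$ there is a family $\Sigma_m$ such that $\Sigma_m(n)=\Sigma_m$ for all large $n$.
\end{lemma}

\begin{proof}[{\bf Proof}]
A member $F$ of $\Sigma_m(n+1)$ is nonempty and has the form $P_{m,n}[\cI(A_{n+1}U_j)]$. By (\ref{chain}), it is the support of a column of $P_{m,n}$. The condition $P_m[F]\ne\emptyset$ does not involve $n$, so $F\in\Sigma_m(n)$. Thus the finite families $\Sigma_m(n)$ decrease with $n$.
\end{proof}

We now {\it choose $a\in S$ for which the cardinality $G:=\#\Sigma_a$ is maximal}; note that $1\le G\le d$. Let $K_1\supsetneq\cdots\supsetneq K_G$ be the members of $\Sigma_a$, and fix $n_0\ge a^+$ such that $\Sigma_a(n)=\Sigma_a$ for $n\ge n_0$. For $n\ge n_0$, the {\it classes}
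$$
C_g(n):=\big\{j\;;\;\cI(P_{a,n}U_j)=K_g\big\}\qquad(1\le g\le G)
$$
are nonempty and form a partition of $\{j\;;\;P_nU_j\ne0\}$. If $X\in\cS_d$ and $P_nX\ne0$, we denote by $\bg_X(n)$ the least $g$ such that $\cI(X)$ meets $C_g(n)$.

Two properties of the classes follow at once from $P_n=P_aP_{a,n}$. First, by (\ref{nocancel}),
\begin{equation}\label{support}
j\in C_g(n)\ \Longrightarrow\ \cI(P_nU_j)=P_a[K_g].
\end{equation}
Secondly, write $a=s_p$ and put $\eta_n:=L\lambda^{\kk(n)-p+1}$, which tends to $0$. We apply Lemma~\ref{product}~(ii) to $P_{a,n}$ and multiply the resulting inequality on the left by $P_a$. This gives
\begin{equation}\label{dominance}
j\in C_g(n),\ j'\in C_{g'}(n),\ g<g'\ \Longrightarrow\ \Vert P_nU_{j'}\Vert\le\eta_n\Vert P_nU_j\Vert.
\end{equation}

The maximality of $G$ is used only in the next lemma.

\begin{lemma}\label{nosplit}
Let $1\le g\le G$ and $m\in S$, $m\ge n_0$. There exist a set $F$ and a rank $n_1\ge m^+$ such that, for all $n\ge n_1$ and $j\in C_g(n)$, the vector $X:=\dir{P_{m,n}U_j}$ satisfies
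$$
\cI(X)=F,\qquad\Lambda_X\le L\qquad\text{and}\qquad\bg_X(m)=g.
$$
\end{lemma}

\begin{proof}[{\bf Proof}]
Take $n_1\ge m^+$ such that $\Sigma_m(n)=\Sigma_m$ for $n\ge n_1$. Since $P_{a,n}=P_{a,m}P_{m,n}$, the map $F\mapsto P_{a,m}[F]$ sends $\Sigma_m$ onto $\Sigma_a$. As $\#\Sigma_m\le\#\Sigma_a$, it is a bijection. Hence $\cI(X)$ is the unique $F\in\Sigma_m$ with $P_{a,m}[F]=K_g$. By (\ref{chain}) this set $F$ meets $C_g(m)$. It meets no $C_{g'}(m)$ with $g'<g$, because $K_{g'}\not\subset K_g$. Finally $\Lambda_X\le L$ by (\ref{long}).
\end{proof}

\begin{lemma}\label{weights}
Let $n\ge n_0$ and $X\in\cS_d$ with $P_nX\ne0$, and put $g:=\bg_X(n)$. The weights $w_j:=X(j)\Vert P_nU_j\Vert/\Vert P_nX\Vert$ have sum $1$, and
$$
\dir{P_nX}=\sum_{w_j>0}w_j\dir{P_nU_j},\qquad\sum_{j\notin C_g(n)}w_j\le\Lambda_X\,\eta_n.
$$
\end{lemma}

\begin{proof}[{\bf Proof}]
The two equalities follow from (\ref{nocancel}) and linearity. Choose $i\in\cI(X)\cap C_g(n)$, so that $\Vert P_nX\Vert\ge\Vert P_nU_i\Vert/\Lambda_X$. An index $j\notin C_g(n)$ with $w_j>0$ lies in some $C_{g'}(n)$ with $g'>g$, so (\ref{dominance}) gives $w_j\le X(j)\Lambda_X\eta_n$. It remains to sum over $j$.
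\end{proof}

\subsection{Proof of Theorem~A}
We first show that every class has a limit direction.

\begin{proposition}\label{limit}
For each $1\le g\le G$ there exists $W_g\in\cS_d$ such that
$$
\max_{j\in C_g(n)}\big\Vert\dir{P_nU_j}-W_g\big\Vert\to0\quad\text{as }n\to+\infty.
$$
\end{proposition}

\begin{proof}[{\bf Proof}]
For $m\ge n_0$, let $D_m$ be the diameter of the set $\{\dir{P_nU_j}\;;\;n\ge m,\ j\in C_g(n)\}$. The sequence $D_m\le 2$ is nonincreasing. By Cauchy's criterion, it suffices to prove that its limit $D$ is zero.

Fix $m\in S$ with $m\ge n_0$, and let $F$ and $n_1$ be given by Lemma~\ref{nosplit}. Choose $t\in F$ for which $\Vert P_mU_t\Vert$ is largest. Given $n,n'\ge n_1$, $j\in C_g(n)$ and $j'\in C_g(n')$, we apply Lemma~\ref{weights}, at rank $m$, to
$$
X:=\dir{P_{m,n}U_j}\quad\text{and}\quad X':=\dir{P_{m,n'}U_{j'}}.
$$
Call $w_i$ and $w'_i$ the two systems of weights. Each gives mass at most $L\eta_m$ to the complement of $C_g(m)$. Since $X$ is a probability vector with support $F$, we have $\Vert P_mX\Vert\le\Vert P_mU_t\Vert$, and therefore $w_t\ge X(t)\ge1/L$. Likewise $w'_t\ge1/L$. Now $\dir{P_mX}=\dir{P_nU_j}$ and $\dir{P_mX'}=\dir{P_{n'}U_{j'}}$, so that
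$$
\dir{P_nU_j}-\dir{P_{n'}U_{j'}}=\sum_{w_iw'_{i'}>0}w_iw'_{i'}\Big(\dir{P_mU_i}-\dir{P_mU_{i'}}\Big).
$$
The pair $(i,i')=(t,t)$ has weight at least $L^{-2}$ and contributes zero. The other pairs in $C_g(m)\times C_g(m)$ thus have total weight at most $1-L^{-2}$, and their differences have norm at most $D_m$. The remaining pairs have total weight at most $2L\eta_m$, and their differences have norm at most $2$. Consequently
$$
D\le D_{n_1}\le(1-L^{-2})D_m+4L\eta_m.
$$
Letting $m\to+\infty$ in $S$, we get $D\le(1-L^{-2})D$, that is, $D=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~A}]
For $j\in C_g(n)$, the vector $\dir{P_nU_j}$ has support $P_a[K_g]$ by (\ref{support}). Its nonzero entries are at least $1/L$, by (\ref{long}) with $m=0$. Passing to the limit gives $\cI(W_g)=P_a[K_g]$. Hence $\cI(W_1)\supset\cdots\supset\cI(W_G)$ and, for $n\ge n_0$,
\begin{equation}\label{finepartition}
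\Big\{(i,j)\;;\;P_n(i,j)\ne0\Big\}=\bigsqcup\nolimits_{g=1}^G\cI(W_g)\times C_g(n).
\end{equation}
Let $\rho_n$ be the maximum of $\Vert\dir{P_nU_j}-W_g\Vert$ over $1\le g\le G$ and $j\in C_g(n)$. It tends to $0$ by Proposition~\ref{limit}. For $X\in\cS_d$ with $P_nX\ne0$, Lemma~\ref{weights} yields
\begin{equation}\label{fineestimate}
\big\Vert\dir{P_nX}-W_{\bg_X(n)}\big\Vert\le\rho_n+2\Lambda_X\eta_n\le\Lambda_X\,\varepsilon_n,
\quad\text{where }\varepsilon_n:=\rho_n+2\eta_n\to0.
\end{equation}

Finally, cut the list $W_1,\dots,W_G$ into maximal runs of equal consecutive terms. Let $H$ be the number of runs, $V_h$ the value taken on the $h$-th run, and $J_h(n)$ the union of the corresponding classes $C_g(n)$. Then $1\le H\le d$, the supports $\cI(V_h)$ are nonincreasing, $V_{h-1}\ne V_h$, and (\ref{finepartition}) becomes (\ref{partition}). Part (i) is Proposition~\ref{limit}. Part (ii) follows from (\ref{dominance}), since every class in $J_{h-1}(n)$ precedes every class in $J_h(n)$. Part (iii) is (\ref{fineestimate}), because $W_{\bg_X(n)}=V_{\bh_X(n)}$.
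\end{proof}

\section{\bf Heuristics for the proof -- two examples}\label{examples}

The matrices
$$
T=\begin{pmatrix}2&0\\1&1\end{pmatrix},\qquad
R=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
E=\begin{pmatrix}0&0\\1&1\end{pmatrix}
$$
belong to $\cH_1\cap\cH_2(3)\cap\cH_3(1/2)$. Any sequence formed with them therefore satisfies ${\bf (C)}$, with $s_k=k-1$.

\subsection{Example 1: the choice of the starting rank}
Let $A_1=R$ and $A_n=T$ for $n\ge2$. Then
$$
P_n=\begin{pmatrix}3\cdot2^{n-1}-1&1\\3\cdot2^{n-1}-2&2\end{pmatrix}.
$$
The two columns have the same support, so $\#\Sigma_0=1$, but their limit directions $(1/2,1/2)$ and $(1/3,2/3)$ differ. Thus the classes cannot be read from the zero pattern of $P_n$. For $m\ge1$ one finds $\Sigma_m=\{\{1,2\},\{2\}\}$, and any $a\ge1$ separates the two columns.

\subsection{Example 2: merging of classes}
Fix $N\ge1$, and let $A_N=E$ and $A_n=T$ for $n\ne N$. Then
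$$
P_n=\begin{pmatrix}2^n&0\\2^n-1&1\end{pmatrix}\quad(n<N)
\qquad\text{and}\qquad
P_n=\begin{pmatrix}0&0\\2^{n-N+1}-1&1\end{pmatrix}\quad(n\ge N).
$$
Here $\#\Sigma_m=1$ for $m<N$ and $\#\Sigma_m=2$ for $m\ge N$. Hence $G=2$, while $W_1=W_2=U_2$, and the last step of the proof gives $H=1$. Moreover $\Vert\dir{P_nU_1}-V_1\Vert>1$ for all $n<N$, and $N$ is arbitrary. So the time needed for the columns to approach their limit cannot be bounded in terms of $d$, $\lambda$, $\Lambda$ and $(s_k)$. The absence of a bound on $a$ and $n_0$ in our proof reflects this fact.

\end{document}
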